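\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dem}{\mathsf{dem}}
\DeclareMathOperator{\capp}{\mathsf{cap}}
\newcommand{\SC}{\textsf{Sparsest-Cut}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Approximating Sparsest Cut\\
in Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chlamt\'a\v{c}, Krauthgamer and Raghavendra proved that \SC with general
demands can be approximated on graphs of treewidth $r$, in time
$(2^rn)^{O(1)}$, within a factor that depends only on $r$. We give a short,
self-contained proof, with factor $O(r)$. It replaces the Markov flow graphs
and potential function of earlier analyses by one identity and the triangle
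inequality.
\end{abstract}

\section{Introduction}

The \SC problem asks for a bipartition of a network that separates much demand
while severing little capacity. It is NP-hard~\cite{MS90}, and the
approximation factors known for general graphs grow with the number of
vertices (see e.g.~\cite{ALN08}). Chlamt\'a\v{c}, Krauthgamer and
Raghavendra~\cite{CKR10} showed that this growth disappears when the treewidth
is bounded. Their algorithm is simple, but its analysis is intricate. Our
purpose is to give an elementary proof of their theorem, which we state after
fixing notation.

\paragraph{Problem definition.}
The input is a graph $G=(V,E)$ on $n$ vertices, with nonnegative rational
capacities $\capp(u,v)$ on its edges and nonnegative rational demands
$\dem(u,v)$, not all zero, on an arbitrary set $D$ of pairs of distinct
vertices. We view a cut as a labeling $f:V\to\{0,1\}$ and write
\[
 \capp(f)=\sum_{\{u,v\}\in E}\capp(u,v)\,|f(u)-f(v)|,\qquad
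 \dem(f)=\sum_{\{u,v\}\in D}\dem(u,v)\,|f(u)-f(v)|.
\]
The task is to minimize $\capp(f)/\dem(f)$ subject to $\dem(f)>0$. We denote
the minimum by $\Phi^*$. Running times omit a polynomial in the bit length of
the weights, and logarithms are to base $2$.

\paragraph{Treewidth.}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$,
called \emph{bags}, such that every edge lies in a bag and the bags containing
any given vertex form a nonempty subtree. Its \emph{width} is the largest bag
size minus one, and the \emph{treewidth} of $G$ is the least possible width.

We need one standard property. For every $X\subseteq V$ some bag $B$ is
\emph{balanced for $X$}, meaning that each component of $G-B$ contains at most
$|X|/2$ vertices of $X$. To see this, place each vertex of $X$ at one node
whose bag contains it, and take a node none of whose branches holds more than
half of $X$. Its bag $B$ is balanced, since all bags meeting a given component
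of $G-B$ lie in a single branch.

\subsection{Results}

We prove the main theorem of~\cite{CKR10} in the following explicit form.

\begin{theorem}\label{thm:main}
On graphs of treewidth $r$, \SC with general demands has a deterministic
$(8r+7)$-approximation algorithm with running time $(2^rn)^{O(1)}$. If a tree
decomposition of width $r$ is supplied, the factor is $4r+3$.
\end{theorem}

Table~\ref{tab:known} compares this with earlier algorithms. We use two
outside results. One is that linear programs (LPs) can be solved in polynomial
time. The other, needed only if no decomposition is supplied, is Korhonen's
algorithm~\cite{Kor21}: given an $n$-vertex graph of treewidth $r$, it finds a
tree decomposition of width at most $2r+1$ in time $2^{O(r)}n$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Approximation & Running time & Reference\\
\hline\hline
$2^{2^{O(r)}}$ & $(2^rn)^{O(1)}$ & \cite{CKR10}\\
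$O(r^2)$ & $(2^rn)^{O(1)}$ & \cite{CKM24}\\
$O(r)$ & $(2^rn)^{O(1)}$ & This paper\\
\hline
$2$ & $n^{O(r)}$ & \cite{GTW13}\\
$2$ & $2^{2^{O(r)}}n^{O(1)}$ & \cite{CMV22}\\
$O(1/\delta^2)$, for $0<\delta\le1$
 & $2^{O(r^{1+\delta}/\delta)}n^{O(1)}$ & \cite{CKM24}\\
\hline
\end{tabular}
\caption{General-demand \SC on graphs of treewidth $r$.}
\label{tab:known}
\end{table}

\paragraph{Techniques.}
The algorithm is assembled from known parts. As in~\cite{CKR10}, it solves a
fragment of the Sherali-Adams hierarchy~\cite{SA90}, rounds from the top of a
tree downwards by conditional sampling, and is derandomized by conditional
expectations. The tree comes from the usual recursion that balances both a set
and its boundary (cf.~\cite{Bod88,RS95}). The rule for what to condition on is
essentially the first construction of Chalermsook, Kaul, Mnich, Spoerhase,
Uniyal and Vaz~\cite{CKM24}.

Our contribution is the analysis of the demands, which is the difficult step
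in~\cite{CKR10}. There the LP distance of a demand pair is realized as a flow
in a layered graph, and this flow is bounded by a cut built in many phases and
paid for by a variance potential. We bound the LP distance directly, in the
few lines of Section~\ref{sec:telescope}.

\subsection{Related work}

\paragraph{Lifted relaxations.}
The closest work is~\cite{CKM24}, which gives the simplest earlier proof of
the theorem that we know. It introduces the combinatorial diameter of a
decomposition and shows that diameter $m$ costs a factor $O(m^2)$. That proof
shortens paths of bags by a bypassing operation, and then uses the
symmetrization, flow graph and potential function of~\cite{CKR10} to construct
a cut. We need none of these steps, and we lose only $O(m)$.

Gupta, Talwar and Witmer~\cite{GTW13} brought logarithmic-depth decompositions
to this problem. They analyze a demand pair by conditional independence at one
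separator, followed by a triangle inequality. Our argument can be read as a
version of theirs for many separators, applied to the posterior probabilities
that underlie the potential of~\cite{CKR10}. Their running time $n^{O(r)}$ is
too large to give the theorem.

Cohen-Addad, M\"omke and Verdugo~\cite{CMV22} also group the levels of a
decomposition, independently of~\cite{CKM24}. The algorithms in the last two
rows of Table~\ref{tab:known} can be made to meet the time bound by switching
to an algorithm for general graphs when $n$ is small in terms of $r$.
With~\cite{CKM24} and~\cite{ALN08} this even gives a factor sublinear in $r$,
but it requires the full analysis of two algorithms.

\paragraph{Metric embeddings.}
Gupta, Newman, Rabinovich and Sinclair~\cite{GNRS04} conjectured that graphs
excluding a fixed minor have bounded flow-cut gap. A recent
preprint~\cite{Ope26} establishes the bounded-treewidth case. It uses the
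Markov flow theorem of~\cite{CKR10} as an ingredient, so it is not a shorter
route to the present result.

\subsection{Discussion and further questions}

Like~\cite{CKM24}, we use an LP on selected sets of $O(r+\log n)$ vertices. We
therefore do not reprove the auxiliary results of~\cite{CKR10} about level
$r+3$ of the hierarchy, namely their Markov flow theorem and its embedding
corollary. Two questions remain.
\begin{enumerate}
\item Does the Markov flow theorem itself have a comparably short proof?
\item Can factor $2$ be reached in time $(2^rn)^{O(1)}$, as asked
in~\cite{CKM24}? Improving on $2$ is hard under the Unique Games
Conjecture~\cite{GTW13}.
\end{enumerate}

\section{Technical Overview}

The LP proposes a distribution on the labelings of certain small vertex sets.
The rounding produces a random cut $f$ that follows these proposals exactly on
some of the sets, which we call \emph{windows}. Every edge lies in a window,
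so the expected capacity is what the LP pays. A demand pair $s,t$ need not lie
in a window. If $f$ separates it with probability $\eps$, we must show that
its LP distance is $O(r)\cdot\eps$.

\paragraph{Intuition.}
Suppose that $f(s)$ and $f(t)$ are independent given the labels on a set $Z$.
Then the posterior probability that $f(s)=1$, given those labels, is at
expected distance exactly $\eps$ from $f(t)$. Any two such posteriors are
therefore within $2\eps$ of each other. If their two sets lie in a common
window, the LP assigns them the same distance as the rounding does. So a chain
of $m$ such sets, leading from $s$ to $t$ through windows, bounds the LP
distance by $(2m+1)\eps$.

\paragraph{Keeping the chain short.}
We halve the graph recursively, which takes $\log n$ levels, and label the
separators from the top down. Remembering all labels along a branch would give
$m=1$, but windows of size $r\log n$. Remembering only the boundary of the
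current piece would give windows of size $O(r)$, but $m$ of order $\log n$. We
compromise by forgetting everything except the boundary at $O(r)$ evenly
spaced levels. Then $m=O(r)$ and windows have size $O(r+\log n)$, which the
running time allows.

\section{The Algorithm}

Fix a tree decomposition whose bags have at most $w$ vertices. We obtain
factor $4w-1$ in time $(2^wn)^{O(1)}$. Theorem~\ref{thm:main} is the case
$w=2r+2$, or $w=r+1$ if an optimal decomposition is supplied.

\subsection{Regions and windows}

For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ that have a
neighbor in $U$. We build a rooted tree of \emph{regions}, whose root is $V$,
at depth $0$. Given a region $U$, choose a bag $B$ balanced for $U$ and a bag
$B'$ balanced for $N(U)$, and put $S_U=U\cap(B\cup B')$. The children of $U$
are the vertex sets of the components of $G[U\setminus S_U]$.

\begin{lemma}\label{lem:regions}
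Every region $U$ has depth at most $\log n$ and satisfies $|N(U)|\le4w$.
\end{lemma}

\begin{proof}
A child $U'$ of $U$ is connected and avoids $B\cup B'$. It thus lies in one
component of $G-B$, so $|U'|\le|U|/2$. A vertex of $N(U')$ outside $B\cup B'$
belongs both to $N(U)$ and to the component of $G-B'$ containing $U'$. Hence
$|N(U')|\le2w+|N(U)|/2$, and the bound follows by induction from
$N(V)=\emptyset$.
\end{proof}

Regions of equal depth are disjoint, so there are at most $n(1+\log n)$
regions. Each vertex $v$ lies in $S_U$ for exactly one region, denoted $U(v)$.

Let $h=\lfloor(\log n)/w\rfloor+1$, and call a region a \emph{checkpoint} if
its depth is a multiple of $h$. Define the \emph{memory} $M_U$ and the
\emph{window} $W_U$ of a region from the top down:
\[
 M_U=\begin{cases}
   N(U)&\text{if $U$ is a checkpoint,}\\
   W_P&\text{otherwise, where $P$ is the parent of $U$,}
 \end{cases}
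 \qquad\qquad W_U=M_U\cup S_U .
\]

\begin{lemma}\label{lem:windows}
Every region $U$ with parent $P$ satisfies
\begin{equation}\label{eq:nested}
 N(U)\subseteq M_U\subseteq W_P\subseteq V\setminus U .
\end{equation}
Every edge lies in a window, and every window has at most $6w+2\log n$
vertices.
\end{lemma}

\begin{proof}
By induction $N(P)\subseteq M_P\subseteq V\setminus P$; for the root all three
sets are empty. Thus $N(U)\subseteq N(P)\cup S_P\subseteq W_P\subseteq
V\setminus U$. As $M_U$ is either $N(U)$ or $W_P$, we get~\eqref{eq:nested}.

Given an edge $\{u,v\}$, name its ends so that $U=U(u)$ is at least as deep as
$U(v)$. Then $v\in S_U$ or $v\in N(U)$, so $u,v\in W_U$. Finally, a window is
the union of one set $N(\cdot)$ and at most $h$ sets $S_{(\cdot)}$, so its
size is at most $4w+2wh\le6w+2\log n$.
\end{proof}

\subsection{The LP relaxation}

Call a set \emph{local} if it is contained in $W_U\cup\{v\}$ for some region
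$U$ and vertex $v$. In particular, every pair of vertices is local. The LP has
a variable $x(\sigma)\ge0$ for each labeling $\sigma:L\to\{0,1\}$ of each
local set $L$. With $y(u,v)=x(u\mapsto0,v\mapsto1)+x(u\mapsto1,v\mapsto0)$, it
reads
\begin{align*}
 \min\quad&\textstyle\sum_{\{u,v\}\in E}\capp(u,v)\,y(u,v)\\
 \text{s.t.}\quad&\textstyle\sum_{\{u,v\}\in D}\dem(u,v)\,y(u,v)=1,\\
 &x(\sigma)=x(\sigma,v\mapsto0)+x(\sigma,v\mapsto1)
 \qquad\text{for $\sigma\in\{0,1\}^L$, $v\notin L$, $L\cup\{v\}$ local.}
\end{align*}
By Lemma~\ref{lem:windows} its size is $(2^wn)^{O(1)}$. Its value is at most
$\Phi^*$: for an optimal cut $f^*$, set $x(\sigma)=1/\dem(f^*)$ if $\sigma$
agrees with $f^*$, and $x(\sigma)=0$ otherwise.

Take an optimal solution. The variables of each local set sum to
$x(\emptyset)$, which is positive by the first constraint. Divide all
variables by $x(\emptyset)$. They now form a probability distribution $\mu_L$
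on the labelings of each local set $L$, and these distributions are consistent
under restriction. So any function $\varphi$ of the labels on a local set has
a well-defined expectation $\tE\,\varphi$. In this notation the rescaled $y$
is $y(u,v)=\tE\,|f(u)-f(v)|$, and
\begin{equation}\label{eq:lp}
 \sum_{\{u,v\}\in E}\capp(u,v)\,y(u,v)
 \le\Phi^*\sum_{\{u,v\}\in D}\dem(u,v)\,y(u,v),
\end{equation}
where the sum on the right is positive.

\subsection{Rounding the LP}

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Rounding.} Visit the regions, parents before children. At region $U$,
use an independent random seed to draw $f|_{S_U}$ from $\mu_{W_U}$,
conditioned on the labels that $f$ has already given to $M_U$.
\end{minipage}}
\end{center}

The symbols $\Pr$ and $\E$ refer to this random labeling $f$. We record two
properties.

\begin{lemma}\label{lem:exact}
The rounding is well defined, and $f|_{W_U}$ has distribution $\mu_{W_U}$ for
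every region $U$. Hence $\E\,\varphi=\tE\,\varphi$ whenever $\varphi$ depends
only on the labels in one window.
\end{lemma}

\begin{proof}
The set $M_U$ is empty at the root, and otherwise lies in the parent's window.
By induction it is already labeled, with distribution $\mu_{M_U}$. So the
event we condition on has positive probability, and the step at $U$ extends
$\mu_{M_U}$ to $\mu_{W_U}$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $U$ be a region and $M_U\subseteq Z\subseteq V\setminus U$. Given $f|_Z$,
the labels inside $U$ are independent of the labels outside $U$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nested}, each step reads only labels in its parent's window. Thus
$f|_U$ is determined by $f|_{M_U}$ and the seeds of $U$ and its descendants,
while $f|_{V\setminus U}$ is determined by the other seeds.
\end{proof}

\section{Bounding the Separated Demand}

Lemma~\ref{lem:exact} accounts for the edges. The next lemma accounts for the
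demands.

\begin{lemma}\label{lem:demands}
All distinct $s,t\in V$ satisfy $y(s,t)\le(4w-1)\Pr[f(s)\ne f(t)]$.
\end{lemma}

\subsection{A short chain of screens}

Fix $s$ and $t$. Call $Z\subseteq V$ a \emph{screen} if $f(s)$ and $f(t)$ are
independent given $f|_Z$.

\begin{lemma}\label{lem:chain}
For some $m\le2w-1$ there are screens $Z_1,\dots,Z_m$ such that, with
$Z_0=\{s\}$ and $Z_{m+1}=\{t\}$, each union $Z_i\cup Z_{i+1}$ lies in a
window.
\end{lemma}

\begin{proof}
Let $A$ be the deepest region containing both $s$ and $t$. Let $K_1,\dots,K_p$
be the checkpoints strictly below $A$ on the path from $A$ down to $U(s)$, in
that order. Their depths are distinct positive multiples of $h$ and are at
most $\log n<wh$, so $p\le w-1$. Consider the sequence
\[
 W_A,\ M_{K_1},\ \dots,\ M_{K_p},\ \{s\}.
\]
Going down the path, the window loses vertices only on entering a checkpoint.
So the term preceding $M_{K_j}$ is still in the window of the parent of $K_j$,
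which also contains $M_{K_j}$ by~\eqref{eq:nested}. Likewise, the last two
terms lie in the window of $U(s)$.

Each $K_j$ contains $s$ but not $t$, so $M_{K_j}$ is a screen by
Lemma~\ref{lem:indep}. The set $W_A$ is a screen as well. This is trivial if
it contains both $s$ and $t$. Otherwise some child of $A$ contains exactly one
of them, and Lemma~\ref{lem:indep} applies to that child by~\eqref{eq:nested}.
Now reverse the sequence, and continue it from $W_A$ with the corresponding
sequence for $t$.
\end{proof}

\subsection{Telescoping along the chain}\label{sec:telescope}

\begin{proof}[Proof of Lemma~\ref{lem:demands}]
Let $\eps=\Pr[f(s)\ne f(t)]$. Put $g_0=f(s)$ and
\[
 g_i=\Pr\big[f(s)=1\,\big|\,f|_{Z_i}\big]\qquad(1\le i\le m).
\]
We regard $g_i$ as a fixed function of the labels on $Z_i$, equal to $0$ on
labelings of probability zero. Since $Z_i$ is a screen, $f(s)$ still equals
$1$ with probability $g_i$ when we condition on both $f|_{Z_i}$ and $f(t)$. It
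then differs from $f(t)$ with probability $|g_i-f(t)|$. Averaging gives the
identity
\begin{equation}\label{eq:key}
 \E\,|g_i-f(t)|=\eps ,
\end{equation}
which also holds for $i=0$. Consequently $\E\,|g_i-g_{i+1}|\le2\eps$ for
$0\le i<m$.

The set $Z_i\cup Z_{i+1}\cup\{t\}$ is local, and the triangle inequality under
its distribution gives
\[
 \tE\,|g_i-f(t)|\le\tE\,|g_i-g_{i+1}|+\tE\,|g_{i+1}-f(t)|.
\]
Summing over $0\le i<m$, we obtain
\[
 y(s,t)=\tE\,|g_0-f(t)|
 \le\sum_{i=0}^{m-1}\tE\,|g_i-g_{i+1}|+\tE\,|g_m-f(t)|.
\]
Each term on the right involves only one window, so Lemma~\ref{lem:exact} lets
us replace $\tE$ by $\E$. Therefore $y(s,t)\le2m\eps+\eps\le(4w-1)\eps$.
\end{proof}

\subsection{Finding the cut}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:windows} and~\ref{lem:exact}, each edge $\{u,v\}$ is cut
with probability exactly $y(u,v)$. Together with~\eqref{eq:lp} and
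Lemma~\ref{lem:demands}, this gives
\[
 \E\dem(f)>0\qquad\text{and}\qquad
 \frac{\E\capp(f)}{\E\dem(f)}\le(4w-1)\,\Phi^*.
\]
Fix the outcomes of the rounding steps one at a time, conditioning both
expectations on the choices made. At each step, among the possible outcomes
that keep the denominator positive, choose one with the smallest ratio. By
averaging, such an outcome exists and the ratio does not increase. We end with
a cut that has $\dem(f)>0$ and $\capp(f)/\dem(f)\le(4w-1)\Phi^*$.

It remains to compute the conditional probability that a given pair $u,v$ is
cut. Down any branch, the labelings of successive windows form a Markov chain
with at most $2^{6w}n^2$ states per step. Its transition matrices are read off
the LP solution, and are deterministic at the steps already fixed. Given the
labels on their last common window, the branches to $U(u)$ and $U(v)$ continue
independently. So $O(\log n)$ matrix products suffice. Each step has at most
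$2^{2w}$ outcomes, and the whole algorithm takes time $(2^wn)^{O(1)}$.
\end{proof}

\end{document}
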